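\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newlist{enumroman}{enumerate}{1}
\setlist[enumroman]{font=\normalfont,label=(\roman*),leftmargin=0.35in}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\kk{\Bbbk}
\def\pp{\mathfrak p}
\def\qq{\mathfrak q}
\def\OO{\mathcal O}
\def\Lotimes{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
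\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A converse to Cartan's theorem on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57T15; secondary 13D45, 55R40, 57T35}

\begin{abstract}
  Let \(G\) be a compact connected Lie group and \(K\) a closed connected subgroup.
  Cartan's formula expresses the cohomology ring of~\(G/K\) as a torsion product over~\(H^{*}(BG)\).
  It is known to hold modulo an odd prime~\(p\) if neither group has \(p\)-torsion.
  We show that for~\(p\ge5\) the condition on~\(K\) is necessary.
  If \(K\) has \(p\)-torsion, then the formula is false for every embedding of~\(K\) into a group without \(p\)-torsion,
  and for suitable embeddings into unitary groups it does not even give the right Betti numbers.
  The same is true for~\(p=3\), apart from an explicit list of groups built from \(PU(3)\), \(SU(3)\circ SU(3)\) and~\(F_{4}\).
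  We also determine, for all odd primes, the compact connected Lie groups
  whose classifying spaces have Cohen--Macaulay cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Let \(G\) be a compact connected Lie group and \(K\subset G\) a closed connected subgroup.
The basic tool for computing the cohomology of~\(G/K\) is the formula
\begin{equation}
  \label{eq:cartan}
  H^{*}(G/K;\kk) \cong \Tor^{H^{*}(BG;\kk)}\bigl(\kk,H^{*}(BK;\kk)\bigr),
\end{equation}
which H.~Cartan~\cite{Cartan} proved in~1950 for~\(\kk=\R\).
Its extension to positive characteristic took seventy years.
Following work of Borel~\cite{Borel53} and Baum~\cite{Baum},
the additive statement was obtained by Gugenheim--May~\cite{GM} and Munkholm~\cite{Munkholm}, see also \cite{HMS} and~\cite{Wolf}.
The multiplicative statement is due to Franz~\cite[Thm.~1.3]{Franz}.

From now on \(p\) is an odd prime, and cohomology is taken with coefficients in~\(\kk=\mathbb F_{p}\).
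We say that a Lie group \emph{has \(p\)-torsion} if its integral cohomology does.

\begin{theorem}[Gugenheim--May, Munkholm, Franz]
  \label{thm:known}
  If neither \(G\) nor~\(K\) has \(p\)-torsion,
  then there is an isomorphism of graded algebras of the form~\eqref{eq:cartan}.
\end{theorem}

The hypothesis on~\(G\) makes \(H^{*}(BG)\) a polynomial ring, and it is satisfied by \(U(n)\), \(SU(n)\), \(SO(n)\) and~\(Sp(n)\).
The role of the hypothesis on~\(K\) is less clear.
Without it, the right-hand side of~\eqref{eq:cartan} is still a finite-dimensional algebra,
and it is still the second page of the Eilenberg--Moore spectral sequence of the bundle \(G/K\hookrightarrow BK\to BG\).
One may therefore ask whether torsion in~\(K\) is an obstacle to the formula or only to its known proofs.
Our main result answers this question for all primes~\(p\ge5\).

\begin{theorem}
  \label{thm:main}
  Let \(p\ge5\). The following are equivalent for a compact connected Lie group~\(K\).
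  \begin{enumroman}
  \item \(K\) has no \(p\)-torsion.
  \item There is an isomorphism of algebras~\eqref{eq:cartan} for every embedding of~\(K\)
    into a compact connected Lie group~\(G\) without \(p\)-torsion.
  \item There is an isomorphism of algebras~\eqref{eq:cartan} for at least one such embedding.
  \item The two sides of~\eqref{eq:cartan} have the same total dimension
    for every embedding of~\(K\) into a unitary group.
  \end{enumroman}
\end{theorem}

No naturality or compatibility with filtrations is required in~(iii).
The theorem follows from Theorem~\ref{thm:known} and two more precise results, which include the prime~\(3\).
The first one concerns the ring structure.

\begin{theorem}
  \label{thm:ring}
  Let \(p\) be odd. The following are equivalent for a compact connected Lie group~\(K\).
  \begin{enumroman}
  \item There is an isomorphism of algebras~\eqref{eq:cartan} for at least one embedding of~\(K\)
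    into a compact connected Lie group~\(G\) without \(p\)-torsion.
  \item \(H^{*}(BK)\) is Cohen--Macaulay.
  \item All maximal elementary abelian \(p\)-subgroups of~\(K\) have the same rank.
  \item \(K\cong PU(3)^{a}\times K_{0}\) where \(K_{0}\) has no \(p\)-torsion, and \(a=0\) unless \(p=3\).
  \end{enumroman}
\end{theorem}

The second one is additive. We write \(SU(3)\circ SU(3)\) for the quotient of~\(SU(3)\times SU(3)\) by the diagonal copy of the centre of~\(SU(3)\),
and we call
\begin{equation}
  \label{eq:special}
  PU(3),\qquad SU(3)\circ SU(3),\qquad F_{4}
\end{equation}
the \emph{special} groups.

\begin{theorem}
  \label{thm:additive}
  Let \(p\) be odd, and let \(K\) be a compact connected Lie group with \(p\)-torsion.
  If \(p=3\), assume that \(K\) is not a product of special groups and a group without \(3\)-torsion.
  Then there is a faithful representation \(K\to U(N)\) such that
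  \begin{equation*}
    \dim H^{*}\bigl(U(qN)/K\bigr) < \dim \Tor^{H^{*}(BU(qN))}\bigl(\kk,H^{*}(BK)\bigr)
  \end{equation*}
  for all sufficiently large powers~\(q\) of~\(p\).
  Here \(K\) is embedded into~\(U(qN)\) by the sum of \(q\)~copies of that representation.
\end{theorem}

Thus the Eilenberg--Moore spectral sequences of these homogeneous spaces have non-zero differentials.
We are not aware of earlier examples with \(G\) unitary, \(K\) connected and \(p\) odd.
Two things are left open. We do not treat the prime~\(2\),
and for~\(p=3\) we do not decide whether the groups excluded in Theorem~\ref{thm:additive}
satisfy \eqref{eq:cartan} for \emph{all} embeddings.

Both proofs confront Poincaré duality for~\(G/K\) with the subgroup structure of~\(K\).
In Section~\ref{sec:critical} we show that a group with \(p\)-torsion contains an elementary abelian subgroup~\(D\)
whose centralizer is an extension of~\(\Z/p\) by a maximal torus.
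Together with an argument of Avramov--Golod~\cite{AG}, recalled in Section~\ref{sec:socle}, this leads to Theorem~\ref{thm:ring}.

Theorem~\ref{thm:additive} lies deeper because a mere count of dimensions does not see the Poincaré pairing.
Set \(A=H^{*}(BU(N))\) and \(H=H^{*}(BK)\). Duality along the fibre gives a spectral sequence
\begin{equation}
  \label{eq:intro-ss}
  \Ext_{A}^{*}(H,A) \;\Rightarrow\; H,
\end{equation}
which is a dual form of the local cohomology spectral sequence of Benson--Greenlees~\cite{BG},
compare also \cite{BC},~\cite{GL} and~\cite{AFP}.
If Cartan's formula holds for infinitely many~\(q\), then \eqref{eq:intro-ss} collapses.
The key step, carried out in Section~\ref{sec:selfdual}, is that one also gains control over the \emph{extensions} in~\eqref{eq:intro-ss}.
This excludes certain embedded primes of the modules~\(\Ext_{A}^{j}(H,A)\).
In Section~\ref{sec:local} we show that the subgroup~\(D\) produces such a prime,
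which comes from the modular invariant theory of~\(\Z/p\).
The proofs are completed in Section~\ref{sec:homog}.

\section{Preliminaries}

\subsection{Commutative algebra}

Our reference is~\cite{BH}.
Let \(A=\kk[z_{1},\dots,z_{N}]\) be a polynomial ring on generators of positive even degrees,
and let \(Y\ne0\) be a finitely generated graded \(A\)-module.
The Krull dimension of~\(\Ext_{A}^{j}(Y,A)\) is at most~\(N-j\).
The module~\(Y\) is Cohen--Macaulay if and only if exactly one of these \(\Ext\) modules is non-zero,
and then all non-zero submodules of~\(Y\) have the same Krull dimension.

For a prime ideal~\(\pp\) of height~\(h\) we write \(H^{i}_{\pp}(Y)\)
for the local cohomology of the localization~\(Y_{\pp}\) with respect to the maximal ideal of~\(A_{\pp}\).
We use local duality in the following form: if \(H^{i}_{\pp}(Y)\) has finite length, as is always the case for~\(i=0\), then
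\begin{equation}
  \label{eq:local-duality}
  \operatorname{length} \Ext_{A}^{h-i}(Y,A)_{\pp} = \operatorname{length} H^{i}_{\pp}(Y).
\end{equation}

\subsection{Classifying spaces}
\label{sec:classifying}

Let \(K\) be a compact connected Lie group.
``Elementary abelian'' always refers to the prime~\(p\). We need the following results.

By Borel~\cite{Borel61}, \(K\) has no \(p\)-torsion if and only if
each elementary abelian subgroup is contained in a torus.
In this case \(H^{*}(BK)\) is a polynomial ring on generators of even degrees.

For any embedding~\(K\subset G\), the algebra~\(H^{*}(BK)\) is a finitely generated module over~\(H^{*}(BG)\).
We call it \emph{Cohen--Macaulay} if it is so as a module over one, hence any, graded polynomial ring over which it is finite.
An elementary abelian subgroup~\(E\subset K\) determines a prime ideal of~\(H^{\mathrm{even}}(BK)\),
consisting of the classes whose restriction to~\(BE\) is nilpotent. The quotient by it has Krull dimension~\(\rank E\).
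By Quillen~\cite{Quillen}, the minimal primes are exactly those determined by the maximal elementary abelian subgroups.
By Duflot~\cite{Duflot}, every associated prime of the module~\(H^{*}(BK)\) is determined by some elementary abelian subgroup.

\subsection{Cochains}

Let \(K\subset U(N)\) and \(A=H^{*}(BU(N))=\kk[c_{1},\dots,c_{N}]\). For a power~\(q\) of~\(p\) we set
\begin{equation}
  A_{q}=A/(c_{1}^{q},\dots,c_{N}^{q}),
\end{equation}
and we embed \(U(N)\) diagonally into~\(U(qN)\).

\begin{proposition}
  \label{thm:cochains}
  There is a dg \(A\)-module~\(M\) with cohomology~\(H=H^{*}(BK)\) that has the following properties.
  \begin{enumroman}
  \item The cohomology of~\(\RHom_{A}(M,A)\) is isomorphic to~\(H\) as an \(A\)-module, up to a degree shift.
  \item For each power~\(q\) of~\(p\) one has
    \begin{align*}
      \dim H^{*}(U(qN)/K) &= 2^{(q-1)N}\dim H^{*}(M\Lotimes_{A}A_{q}), \\
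      \dim \Tor^{H^{*}(BU(qN))}(\kk,H) &= 2^{(q-1)N}\dim \Tor^{A}(H,A_{q}).
    \end{align*}
  \end{enumroman}
\end{proposition}

\begin{proof}
  For a space~\(X\) whose cohomology is polynomial on generators of even degrees there is an \(A_{\infty}\)-quasi-isomorphism from~\(H^{*}(X)\) to~\(C^{*}(X)\).
  These quasi-iso\-mor\-phisms commute up to homotopy with all maps between such spaces,
  see \cite[Sec.~7]{Munkholm} or~\cite[Thm.~11.6]{Franz}.
  In particular, the derived categories of~\(A\) and of~\(C^{*}(BU(N))\) are equivalent. Let \(M\) correspond to~\(C^{*}(BK)\).

  For a closed subgroup~\(K\) of a compact connected Lie group~\(G\),
  the module \(\RHom_{C^{*}(BG)}(C^{*}(BK),C^{*}(BG))\) is equivalent to the cochains
  on the Thom spectrum over~\(BK\) of the negative of the tangent representation of~\(G/K\), see~\cite{Greenlees}.
  Since \(K\) is connected, the Thom isomorphism gives~(i).

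  Let \(\tilde A=H^{*}(BU(qN))\). The Eilenberg--Moore theorem and the compatibility just mentioned
  identify \(H^{*}(U(qN)/K)\) additively with the cohomology of
  \begin{equation}
    M\Lotimes_{\tilde A}\kk = M\Lotimes_{A}\bigl(A\Lotimes_{\tilde A}\kk\bigr).
  \end{equation}
  The total Chern class in~\(\tilde A\) restricts to~\(1+c_{1}^{q}+\dots+c_{N}^{q}\).
  Hence \(A\Lotimes_{\tilde A}\kk\) is the Koszul complex on the regular sequence~\(c_{1}^{q},\dots,c_{N}^{q}\)
  and \((q-1)N\) zeros. It is quasi-isomorphic to a sum of \(2^{(q-1)N}\) shifted copies of~\(A_{q}\).
  This proves the first formula in~(ii), and the second one follows with \(H\) in place of~\(M\).
\end{proof}

\section{Critical subgroups}
\label{sec:critical}

Let \(K\) be a compact connected Lie group of rank~\(n\) with maximal torus~\(T\), Weyl group~\(W\) and root system~\(\Phi\).
Let \(L=\pi_{1}(T)\). We identify the subgroup~\(T[p]\) of elements of order dividing~\(p\) with~\(L/pL\),
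and \(L\otimes\R\) with its dual by means of a \(W\)-invariant inner product.
Two facts will be used repeatedly.
The fixed space in~\(L\otimes\R\) of a non-trivial element of~\(W\) is contained in a root hyperplane.
Moreover, since \(p\) is odd, an automorphism of finite order of a lattice is trivial if it is so modulo~\(p\) (Minkowski's lemma).

A subgroup~\(D\subset T[p]\) is \emph{regular} if no root is trivial on it.
In this case the centralizer~\(C_{K}(D)\) has identity component~\(T\),
and \(C_{K}(D)/T\) is the pointwise stabilizer~\(W_{D}\subset W\) of~\(D\).
For example, \(T[p]\) is regular because \(\alpha(\alpha^{\vee})=2\) for each root~\(\alpha\),
and its stabilizer is trivial. Hence \(T[p]\) is a maximal elementary abelian subgroup of~\(K\).

We call \(D\) \emph{critical} if it is regular, \(W_{D}\) is generated by an element~\(w\) of order~\(p\), and \(D=T[p]^{w}\).
We write \(\codim D=n-\rank D\).

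\begin{lemma}
  \label{thm:maximal}
  If \(D\) is critical, then \(K\) has a maximal elementary abelian subgroup of rank~\(\rank D+1\) that is not contained in a torus.
\end{lemma}

\begin{proof}
  The normalizer of~\(T\) contains a subgroup that maps onto~\(W\) with a finite \(2\)-group as kernel~\cite{Tits}.
  Hence \(w\) lifts to an element~\(\tilde w\) of order~\(p\). Let \(E=D\times\langle\tilde w\rangle\).
  An elementary abelian subgroup containing~\(E\) lies in~\(C_{K}(D)=T\langle\tilde w\rangle\)
  and meets \(T\) in~\(T[p]^{w}=D\), so it equals~\(E\).
  A torus containing~\(D\) lies in~\(T\) and therefore does not contain~\(\tilde w\).
\end{proof}

\begin{proposition}
  \label{thm:critical-exists}
  The group~\(K\) has \(p\)-torsion if and only if it has a critical subgroup.
\end{proposition}

\begin{proof}
  One direction follows from Lemma~\ref{thm:maximal}. Assume conversely that \(K\) has \(p\)-torsion.
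  We first construct a regular subgroup with non-trivial stabilizer.

  Let \(E=E_{0}\times\langle g\rangle\) with~\(g\ne1\) be minimal among the elementary abelian subgroups not contained in a torus.
  We may assume \(E_{0}\subset T\). Let \(C_{0}\) be the identity component of~\(C_{K}(E_{0})\).
  Its root system~\(\Phi_{0}\) consists of the roots that are trivial on~\(E_{0}\).
  Every maximal torus of~\(C_{0}\) contains~\(E_{0}\), whence \(g\notin C_{0}\).
  Some element~\(g'\in gC_{0}\) normalizes~\(T\) and preserves a system of positive roots in~\(\Phi_{0}\).
  Its \(p\)-th power lies in~\(C_{0}\), hence in~\(T\). So the image~\(w\in W\) of~\(g'\) has order~\(p\), and it fixes~\(E_{0}\).

  We claim that \(T[p]^{w}\) is regular. It suffices to consider a root~\(\alpha\in\Phi_{0}\).
  Let \(\lambda\in L^{w}\) be the sum of the distinct coroots in the \(w\)-orbit of~\(\alpha^{\vee}\).
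  They all have the same sign, so \(\lambda\ne0\), and by \(w\)-invariance \(\alpha(\lambda)\) is a positive multiple of~\(|\lambda|^{2}\).
  The roots in the orbit of~\(\alpha\) have the same height in~\(\Phi_{0}\).
  Their differences thus are not roots, and distinct ones have non-positive inner product.
  It follows that \(\alpha(\lambda)\in\{1,2\}\), so that \(\alpha\) is non-trivial on the image of~\(\lambda\) in~\(T[p]^{w}\).

  Now let \(D\) be maximal among the regular subgroups with non-trivial stabilizer.
  Then \(T[p]^{h}=D\) for all~\(1\ne h\in W_{D}\).
  If the order of such an~\(h\) were prime to~\(p\), then \(D=L^{h}/pL^{h}\),
  and a root vanishing on~\(L^{h}\) would be trivial on~\(D\). So \(W_{D}\) is a \(p\)-group.

  Let \(w\in W_{D}\) be central of order~\(p\), and let \(1\ne h\in W_{D}\).
  The element~\(h\) preserves~\(L^{w}\) and acts trivially on~\(L^{w}/pL^{w}\subset D\), hence on~\(L^{w}\).
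  By symmetry, \(L^{h}=L^{w}\).
  A rational representation of~\((\Z/p)^{2}\) is the sum of the fixed spaces of the non-trivial elements.
  Since \(L^{w}\otimes\Q\ne L\otimes\Q\), the group~\(W_{D}\) has no such subgroup and is therefore cyclic.
  Let \(h\) be a generator.
  If \(h^{p}\ne1\), then the nilpotent operators~\(h-1\) and~\(h^{p}-1=(h-1)^{p}\) on~\(L/pL\) have the same kernel~\(D\).
  This forces \(h\) to be trivial modulo~\(p\), which is impossible. Hence \(W_{D}\) has order~\(p\).
\end{proof}

\begin{proposition}
  \label{thm:small-codim}
  Let \(D\) be critical with \(\codim D\le2\).
  Then \(p=3\), and one of the special groups is a direct factor of~\(K\).
  If \(\codim D=1\), then \(PU(3)\) is a direct factor.
\end{proposition}

\begin{proof}
  Let \(\Z_{p}\) be the \(p\)-adic integers and \(\zeta\) a primitive \(p\)-th root of unity.
  The classification of lattices over the group~\(W_{D}=\langle w\rangle\) of order~\(p\) \cite[\S34]{CR} gives
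  \begin{equation}
    L\otimes\Z_{p}\cong\Z_{p}^{a}\oplus\Z_{p}[\zeta]^{b}\oplus\Z_{p}[W_{D}]^{c},
    \qquad
    \codim D=(p-2)\,b+(p-1)\,c.
  \end{equation}
  Take a root~\(\alpha\) vanishing on~\(L^{w}\). It is annihilated by~\(1+w+\dots+w^{p-1}\).
  If \(b=0\), then this implies \(\alpha\in(w-1)\Hom(L,\Z_{p})\), so that \(\alpha\) is trivial on~\(D\).
  Hence \(b\ge1\), and our assumption gives \(p=3\), \(c=0\) and~\(b=\codim D\).

  Let \(\Pi\subset L\otimes\R\) be the orthogonal complement of~\(L^{w}\), of dimension~\(2b\),
  and let \(\pi\) be the orthogonal projection onto it.
  Because \(c=0\), the sublattice~\((L\cap\Pi)\oplus L^{w}\) has index prime to~\(3\) in~\(L\).
  Consequently,
  \begin{equation}
    \label{eq:integral}
    \beta(\pi\beta^{\vee})=\frac{2\,|\pi\beta|^{2}}{|\beta|^{2}}\in\Z_{(3)}
    \qquad\text{for all~\(\beta\in\Phi\).}
  \end{equation}

  The pointwise stabilizer of~\(L^{w}\) is the Weyl group of the parabolic subsystem \(\Psi=\Phi\cap\Pi\).
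  It contains~\(w\), which has no non-zero fixed vector in~\(\Pi\).
  So \(\Psi\) spans~\(\Pi\), and the Weyl group of each of its components has an element of order~\(3\) without non-zero fixed vectors.
  In rank at most~\(4\) this leaves the types \(A_{2}\),~\(G_{2}\) and~\(F_{4}\).
  (In the types \(A_{4}\), \(B_{4}\), \(C_{4}\) and~\(D_{4}\) all elements of order~\(3\) are conjugate to \(3\)-cycles.)

  We claim that any root~\(\beta\notin\Psi\) is orthogonal to~\(\Pi\).
  A parabolic subsystem of type \(G_{2}\) or~\(F_{4}\) is a component of~\(\Phi\), hence orthogonal to~\(\beta\).
  If \(\beta\) is not orthogonal to a component of type~\(A_{2}\),
  then the roots in the span of~\(\beta\) and this component form a system of type \(A_{3}\),~\(B_{3}\) or~\(C_{3}\).
  In the usual coordinates the component consists of the roots~\(e_{i}-e_{j}\) with~\(i,j\le3\),
  and one reads off that its contribution to~\(2|\pi\beta|^{2}/|\beta|^{2}\) is \(2/3\) or~\(4/3\).
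  The sum of all contributions is less than~\(2\) since \(\beta\notin\Pi\).
  By~\eqref{eq:integral} it must be~\(0\), as claimed.

  Therefore, \(\Psi\) is the root system of a connected semisimple normal subgroup~\(K_{1}\).
  Let \(K'\) be the identity component of its centralizer.
  The kernel of the covering \(K_{1}\times K'\to K\) is isomorphic to~\(L/((L\cap\Pi)\oplus L^{w})\), so its order is prime to~\(3\).
  It also embeds into the centre of~\(K_{1}\), which is a \(3\)-group. Hence \(K=K_{1}\times K'\).

  The subgroup~\(D\cap K_{1}\) is critical in~\(K_{1}\), so \(K_{1}\) has \(3\)-torsion.
  As \(SU(3)\) and~\(G_{2}\) have none, \(K_{1}\) is either~\(F_{4}\)
  or a quotient of \(SU(3)\), \(SU(3)\times G_{2}\) or \(SU(3)\times SU(3)\) by a non-trivial central subgroup.
  Such a quotient is isomorphic to~\(SU(3)\circ SU(3)\) or has \(PU(3)\) as a direct factor.
  For~\(b=1\) the only possibility is~\(PU(3)\).
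\end{proof}

\begin{corollary}
  \label{thm:codim-3}
  Any group~\(K\) as in Theorem~\ref{thm:additive} has a critical subgroup of codimension at least~\(3\).
\end{corollary}

\begin{proof}
  For~\(p\ge5\) this follows from Propositions~\ref{thm:critical-exists} and~\ref{thm:small-codim}.
  For~\(p=3\) write \(K=K_{1}\times K'\) where \(K_{1}\) is a product of special groups with maximal torus~\(T_{1}\)
  and \(K'\) has no special direct factor.
  By assumption, \(K'\) has \(3\)-torsion, hence a critical subgroup~\(D'\), necessarily of codimension at least~\(3\).
  Then \(T_{1}[3]\times D'\) is critical in~\(K\) and has the same codimension.
\end{proof}

\section{Torsion products with Poincaré duality}
\label{sec:socle}

The socle of a finite-dimensional local algebra is the annihilator of its maximal ideal.
If it is one-dimensional, then it is contained in every non-zero ideal.
For commutative rings the next result is part of a theorem of Avramov--Golod~\cite{AG}.
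We include a proof because our algebras have elements of odd degree.

\begin{proposition}
  \label{thm:socle}
  Let \(A\) be a polynomial ring on generators of positive even degrees,
  and let \(H\) be a connected graded commutative \(A\)-algebra that is finitely generated as a module.
  If the algebra~\(\Tor^{A}(\kk,H)\) has one-dimensional socle, then \(H\) is Cohen--Macaulay.
\end{proposition}

\begin{proof}
  Let \(P\to H\) be the minimal free resolution, say of length~\(e\).
  The multiplication of~\(H\) lifts to a chain map~\(\mu\colon P\otimes_{A}P\to P\),
  which induces the product on~\(\kk\otimes_{A}P=\Tor^{A}(\kk,H)\).
  The socle lies in the non-zero ideal~\(\kk\otimes_{A}P_{e}\).
  Choose a homogeneous linear form~\(\lambda\colon P_{e}\to A\) whose reduction~\(\bar\lambda\colon\kk\otimes_{A}P_{e}\to\kk\) does not vanish on the socle,
  and extend it by~\(0\) to~\(P\). This is a chain map because \(P_{e+1}=0\).
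  The pairing~\(\lambda\,\mu\) gives a chain map
  \begin{equation}
    P\to\Hom_{A}(P,A)
  \end{equation}
  sending \(P_{i}\) to the dual of~\(P_{e-i}\).
  Its reduction is adjoint to the pairing~\(\bar\lambda(xy)\) on the torsion product,
  which is non-degenerate since every non-zero ideal contains the socle.
  By Nakayama's lemma, our chain map is an isomorphism.
  Hence \(\Ext_{A}^{j}(H,A)=0\) for~\(j\ne e\).
\end{proof}

\section{Self-dual dg modules}
\label{sec:selfdual}

In this section \(A=\kk[z_{1},\dots,z_{N}]\) is again a polynomial ring on generators of positive even degrees. We write
\begin{equation}
  \label{eq:def-pd}
  \pp_{d}=(z_{d+1},\dots,z_{N})
  \qquad\text{and}\qquad
  A_{q}=A/(z_{1}^{q},\dots,z_{N}^{q})
\end{equation}
for~\(0\le d\le N\) and~\(q\ge1\).

Let \(M\) be a dg \(A\)-module with finitely generated cohomology~\(H\).
It is quasi-iso\-mor\-phic to a dg module~\(P=P_{0}\oplus\dots\oplus P_{N}\)
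that is obtained from the minimal free resolution of~\(H\)
by adding terms to the differential that lower the resolution degree by at least~\(2\), see~\cite[Sec.~2]{GM}.
Filtering by resolution degree, we get spectral sequences
\begin{align}
  \label{eq:ss-tor}
  E_{2}=\Tor^{A}(H,Y) &\;\Rightarrow\; H^{*}(P\otimes_{A}Y), \\
  \label{eq:ss-ext}
  E_{2}=\Ext_{A}(H,Y) &\;\Rightarrow\; H^{*}(\Hom_{A}(P,Y)),
\end{align}
natural in the graded \(A\)-module~\(Y\). In particular,
\begin{equation}
  \label{eq:inequality}
  \dim H^{*}(M\Lotimes_{A}A_{q}) \le \dim\Tor^{A}(H,A_{q}).
\end{equation}

\begin{theorem}
  \label{thm:selfdual}
  Assume the following.
  \begin{enumroman}
  \item The \(A\)-module~\(H^{*}(\RHom_{A}(M,A))\) is isomorphic to~\(H\), up to a degree shift.
  \item All associated primes of~\(H\) are among~\(\pp_{0},\dots,\pp_{N}\).
  \item Equality holds in~\eqref{eq:inequality} for infinitely many~\(q\).
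  \end{enumroman}
  Then \(\pp_{d}\) is not an associated prime of~\(\Ext_{A}^{N-d-2}(H,A)\) for any~\(0\le d\le N-2\).
\end{theorem}

\begin{proof}
  Throughout the proof \(q\) denotes one of the numbers in~(iii).

  \smallskip\noindent\emph{Step 1: A filtration of~\(H\).}
  The module~\(A_{q}\) is isomorphic to its \(\kk\)-dual, up to a shift.
  Hence the spectral sequences~\eqref{eq:ss-tor} and~\eqref{eq:ss-ext} for~\(Y=A_{q}\) are dual to each other,
  and both collapse at the second page.
  In any given range of degrees, the filtered complexes \(\Hom_{A}(P,A)\) and~\(\Hom_{A}(P,A_{q})\) agree for large~\(q\).
  So \eqref{eq:ss-ext} also collapses for~\(Y=A\). We identify its limit with~\(H\) by~(i)
  and obtain a filtration by submodules
  \begin{equation}
    H=F^{0}\supset F^{1}\supset\dots\supset F^{N+1}=0,
    \qquad
    F^{i}/F^{i+1}=\Ext_{A}^{i}(H,A),
  \end{equation}
  where degree shifts are suppressed. Note that \(F^{i}\) has Krull dimension at most~\(N-i\).

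  The map~\(H\to H^{*}(\Hom_{A}(P,A_{q}))\) preserves the filtrations and annihilates the submodule~\((z_{1}^{q},\dots,z_{N}^{q})H\).
  Since both spectral sequences collapse, we conclude:
  \begin{equation}
    \label{eq:key}
    \text{the map \(F^{i}\to\Ext_{A}^{i}(H,A)\to\Ext_{A}^{i}(H,A_{q})\) vanishes on~\(F^{i}\cap(z_{1}^{q},\dots,z_{N}^{q})H\).}
  \end{equation}

  \smallskip\noindent\emph{Step 2: A pairing.}
  Fix~\(d\) and set \(j=N-d-1\), \(F=F^{j}\) and \(R=\kk[z_{1},\dots,z_{d+1}]\).
  Let \(H'\subset H\) be the largest submodule of Krull dimension at most~\(d+1\). It contains~\(F\).
  By~(ii) it is a module over
  \begin{equation}
    A'=A/(z_{d+2}^{a},\dots,z_{N}^{a})
  \end{equation}
  for some~\(a\ge1\), which we fix. In particular, it is finitely generated over~\(R\).

  The ring~\(A'\) is defined by a regular sequence of length~\(j\).
  For any \(A\)-module~\(Y\), the top cohomology of~\(\RHom_{A}(A',Y)\) therefore is \(Y\otimes_{A}A'\), in degree~\(j\).
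  Using \(\RHom_{A}(H',Y)=\RHom_{A'}(H',\RHom_{A}(A',Y))\) and projecting onto this top cohomology, we get a map
  \begin{equation}
    \label{eq:theta}
    \Ext_{A}^{j}(H',Y)\to\Hom_{A}(H',Y\otimes_{A}A').
  \end{equation}
  It is natural in~\(Y\) and bijective for~\(Y=A\).
  Moreover, taking the coefficient of~\((z_{d+2}\cdots z_{N})^{a-1}\) is an \(R\)-linear map~\(A'\to R\)
  that identifies \(\Hom_{A}(H',A')\) with~\(\Hom_{R}(H',R)\).
  Let \(\beta\) be the composition
  \begin{equation}
    \beta\colon F\to\Ext_{A}^{j}(H,A)\to\Ext_{A}^{j}(H',A)=\Hom_{R}(H',R).
  \end{equation}

  Write \(I_{q}=(z_{1}^{q},\dots,z_{d+1}^{q})\subset R\). For~\(q\ge a\) we have \(A_{q}\otimes_{A}A'=A'/I_{q}A'\).
  So \eqref{eq:key} and the naturality of~\eqref{eq:theta} show that
  \begin{equation}
    \label{eq:beta-Iq}
    \beta(x)(y)\in I_{q}
    \qquad\text{for all~\(x\in F\cap I_{q}H'\) and~\(y\in H'\).}
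  \end{equation}

  \smallskip\noindent\emph{Step 3: Extending linear forms.}
  We claim that for any~\(y\in H'\) the \(R\)-linear form
  \begin{equation}
    \varphi_{y}\colon F\to R,\qquad x\mapsto\beta(x)(y)
  \end{equation}
  extends to~\(H'\). We may assume \(y\) to be homogeneous.
  By~\eqref{eq:beta-Iq}, the reduction of~\(\varphi_{y}\) modulo~\(I_{q}\) factors through the image of~\(F\) in~\(H'/I_{q}H'\).
  The ring~\(R/I_{q}\) is self-injective, so this reduction extends to a map~\(\psi\colon H'\to R/I_{q}\) of the same degree as~\(\varphi_{y}\).
  Fix a finite homogeneous presentation of~\(H'\) over~\(R\) and finitely many homogeneous generators of~\(F\).
  For large~\(q\), the projection~\(R\to R/I_{q}\) is bijective in all degrees to which \(\psi\) sends these generators and relations.
  Then \(\psi\) lifts to a map~\(H'\to R\) extending~\(\varphi_{y}\).

  \smallskip\noindent\emph{Step 4: Localization.}
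  The prime~\(\pp=\pp_{d}\) has height~\(j+1\).
  For \(A'\)-modules, localizing at~\(\pp\) amounts to tensoring over~\(R\) with the discrete valuation ring \(\OO=R_{(z_{d+1})}\).
  By the definition of~\(H'\) we have
  \begin{equation}
    \label{eq:H0-vanishes}
    H^{0}_{\pp}(H/H')=0.
  \end{equation}
  Hence \(\Ext_{A}^{j+1}(H/H',A)_{\pp}=0\) by~\eqref{eq:local-duality}, so that \(\beta_{\pp}\) is surjective.

  Let \(\bar F\subset\bar H'\) be the free \(\OO\)-modules obtained from~\(F_{\pp}\subset H'_{\pp}\) by dividing out torsion.
  The surjection~\(\bar F\to\Hom_{\OO}(\bar H',\OO)\) induced by~\(\beta\) shows that they have the same rank, and so it is bijective.
  Every linear form on~\(\bar F\) therefore is an \(\OO\)-linear combination of the forms~\(\varphi_{y}\).
  By Step~3 it extends to~\(\bar H'\). This means that \(\bar F\) is a direct summand of~\(\bar H'\), hence all of it.

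  The torsion submodule of~\(H'_{\pp}\) is~\(H^{0}_{\pp}(H)\).
  It contains the module~\(F^{j+1}_{\pp}\), which equals \(\Ext_{A}^{j+1}(H,A)_{\pp}\) because \(F^{j+2}_{\pp}=0\).
  By~\eqref{eq:local-duality} the two have the same length, so the torsion submodule lies in~\(F_{\pp}\).
  Altogether, we have shown that \(F_{\pp}=H'_{\pp}\). Thus
  \begin{equation}
    \Ext_{A}^{j-1}(H,A)_{\pp}=F^{j-1}_{\pp}/F_{\pp}\subset(H/H')_{\pp}
  \end{equation}
  has no non-zero submodule of finite length, again by~\eqref{eq:H0-vanishes}.
  As \(j-1=N-d-2\), this proves the theorem.
\end{proof}

\section{A representation with Dickson classes}

To apply Theorem~\ref{thm:selfdual} we need an embedding whose Chern classes are adapted to all elementary abelian subgroups at once.

\begin{proposition}
  \label{thm:dickson}
  Any compact connected Lie group~\(K\) has a faithful representation~\(K\to U(N)\) with the following property.
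  The Chern classes in~\(A=H^{*}(BU(N))\) can be ordered as~\(z_{1},\dots,z_{N}\) in such a way that
  for any elementary abelian subgroup~\(E\subset K\) of rank~\(d\)
  the kernel of~\(A\to H^{*}(BE)\) is \(\pp_{d}=(z_{d+1},\dots,z_{N})\).
\end{proposition}

\begin{proof}
  Embed \(K\subset U(m-1)\subset U(m)\) where \(m\) is a power of~\(p\).
  By Weyl's formula, the irreducible representation~\(V_{0}\) of~\(U(m)\) with highest weight \((p-1)(m-1,\dots,1,0)\) has the character
  \begin{equation}
    \prod_{i<j}\frac{x_{i}^{p}-x_{j}^{p}}{x_{i}-x_{j}}
    =\prod_{i<j}\bigl(x_{i}^{p-1}+x_{i}^{p-2}x_{j}+\dots+x_{j}^{p-1}\bigr).
  \end{equation}
  An element of order~\(p\) in~\(K\) has two distinct \(p\)-th roots of unity among its eigenvalues, so the character vanishes on it.
  The representation~\(V=V_{0}\otimes\C^{m}=V_{0}\oplus(V_{0}\otimes\C^{m-1})\) of~\(K\) is faithful,
  and its dimension~\(N\) is a power of~\(p\).
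  Its restriction to~\(E\) consists of \(N/p^{d}\) copies of the regular representation.

  The non-zero Chern classes of positive degree of the regular representation of~\(E\) are, up to sign, the Dickson invariants.
  They are algebraically independent and have the indices~\(p^{d}-p^{d-i}\) for~\(1\le i\le d\), see~\cite{Wilkerson}.
  Since \(N/p^{d}\) is a power of~\(p\), the non-zero Chern classes of positive degree of~\(V|_{E}\) are their \(N/p^{d}\)-th powers,
  with indices~\(N-N/p^{i}\) for~\(1\le i\le d\).
  We set \(z_{i}=c_{N-N/p^{i}}\) for~\(1\le i\le\log_{p}N\) and list the remaining Chern classes in any order.
\end{proof}

By the theorems of Quillen and Duflot recalled in Section~\ref{sec:classifying}, we get the following.

\begin{corollary}
  \label{thm:ass}
  For this representation, all associated primes of the \(A\)-module \(H^{*}(BK)\) are among~\(\pp_{0},\dots,\pp_{r}\),
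  where \(r\) is the Krull dimension of~\(H^{*}(BK)\). In particular, \(z_{i}\) is nilpotent in~\(H^{*}(BK)\) for~\(i>r\).
\end{corollary}

\section{Local cohomology at a critical subgroup}
\label{sec:local}

Let \(K\subset U(N)\) be a closed connected subgroup of rank~\(n\), and let \(D\subset T\) be critical of rank~\(d\le n-3\).
We write \(C=C_{K}(D)\) and \(Z=C_{U(N)}(D)\).
The group~\(Z\) is a product of unitary groups, and \(B=H^{*}(BZ)\) is a polynomial ring
that is finite and free over~\(A=H^{*}(BU(N))\).
Let \(\qq\subset B\) and~\(\pp\subset A\) be the kernels of the restriction maps to~\(H^{*}(BD)\).
They are prime ideals of height~\(N-d\).

The following computation is a local form of the observation of Ellingsrud--Skjelbred~\cite{ES}
that the invariants of~\(\Z/p\) are not Cohen--Macaulay if the fixed space has codimension at least~\(3\).

\begin{lemma}
  \label{thm:H2}
  The \(B_{\qq}\)-module~\(H^{2}_{\qq}(H^{*}(BC))\) is non-zero and of finite length.
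\end{lemma}

\begin{proof}
  Let \(S=H^{*}(BT)\), let \(w\) generate~\(C/T\), and let \(\tr=1+w+\dots+w^{p-1}\).
  Over the algebraic closure of~\(\kk\), the fixed points of~\(w\) in the spectrum of~\(S\) form a linear space of dimension~\(d\).
  At any other point some element of~\(\tr(S)\) does not vanish.
  Hence the ring~\(S^{w}/\tr(S)\) has Krull dimension at most~\(d\).

  Consider the restriction map~\(H^{*}(BC)\to S^{w}\) of finitely generated \(B\)-modules.
  By the transfer, its image contains~\(\tr(S)\), so its cokernel has Krull dimension at most~\(d\).
  By the Serre spectral sequence of~\(BC\to B(C/T)\), its kernel is filtered by subquotients of the modules~\(H^{i}(C/T;S)\) for~\(i>0\).
  These are periodic in~\(i\) and finitely generated over~\(S^{w}/\tr(S)\).
  The part of the kernel in degrees at most~\(m\) therefore has dimension~\(O(m^{d+1})\), and the kernel has Krull dimension at most~\(d+1\).
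  After localizing at~\(\qq\), the kernel has dimension at most~\(1\) and the cokernel has finite length. Thus
  \begin{equation}
    H^{2}_{\qq}(H^{*}(BC))\cong H^{2}_{\qq}(S^{w}).
  \end{equation}

  The \(B_{\qq}\)-module~\(S_{\qq}\) is Cohen--Macaulay of dimension~\(n-d\ge3\), so \(H^{i}_{\qq}(S)=0\) for~\(i\le2\).
  From the exact sequence
  \begin{equation}
    0\longrightarrow S^{w}\longrightarrow S\xrightarrow{\,w-1\,}S\longrightarrow S/(w-1)S\longrightarrow0
  \end{equation}
  we get
  \begin{equation}
    H^{2}_{\qq}(S^{w})\cong H^{0}_{\qq}\bigl(S/(w-1)S\bigr),
  \end{equation}
  which has finite length. It remains to see that this module is not zero.

  Since \(\tr=(w-1)^{p-1}\), the \(B\)-submodule of~\(S/(w-1)S\) generated by the class of~\(1\)
  is a subquotient of~\(S^{w}/\tr(S)\). Its localization at~\(\qq\) therefore has finite length.
  The restriction map~\(S\to H^{*}(BD)\) vanishes on~\((w-1)S\) and sends this submodule onto~\(B/\qq\).
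  So the localization is not zero.
\end{proof}

\begin{proposition}
  \label{thm:embedded}
  The ideal~\(\pp\) is an associated prime of~\(\Ext_{A}^{N-d-2}(H^{*}(BK),A)\).
\end{proposition}

\begin{proof}
  Following Quillen~\cite{Quillen}, we consider the manifold~\(X=U(N)/K\), here with the action of~\(Z\).
  As \(B\) is free over~\(A\), we have
  \begin{equation}
    H_{Z}^{*}(X)=B\otimes_{A}H^{*}(BK).
  \end{equation}

  The restriction map~\(H_{Z}^{*}(X)\to H_{Z}^{*}(X^{D})\) becomes bijective after localizing at~\(\qq\).
  Indeed, let \(T'\supset T\) be a maximal torus of~\(Z\).
  For each~\(x\notin X^{D}\) there is a character of~\(T'\) that is trivial on the isotropy group of~\(x\), but not on~\(D\).
  Its first Chern class has non-nilpotent restriction to~\(BD\),
  so the localization theorem gives the analogous statement for~\(T'\).
  The statement for~\(Z\) follows because \(H_{T'}^{*}(-)=H^{*}(BT')\otimes_{B}H_{Z}^{*}(-)\) and \(H^{*}(BT')\) is free over~\(B\).

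  The \(Z\)-orbit of the base point of~\(X\) is~\(Z/C\).
  It has the same tangent space as~\(X^{D}\) at that point and is therefore a connected component of~\(X^{D}\).
  Since \(H_{Z}^{*}(Z/C)=H^{*}(BC)\), we see that
  \(H^{*}(BC)_{\qq}\) is a direct summand of~\(B_{\qq}\otimes_{A}H^{*}(BK)\).
  By Lemma~\ref{thm:H2} and~\eqref{eq:local-duality}, the module
  \begin{equation}
    B_{\qq}\otimes_{A}\Ext_{A}^{N-d-2}\bigl(H^{*}(BK),A\bigr)
    =\Ext_{B_{\qq}}^{N-d-2}\bigl(B_{\qq}\otimes_{A}H^{*}(BK),B_{\qq}\bigr)
  \end{equation}
  has a non-zero direct summand of finite length.
  If \(\pp\) were not associated to \(\Ext_{A}^{N-d-2}(H^{*}(BK),A)\),
  then some element of~\(\pp\) would act injectively on the localization of this module at~\(\pp\),
  hence by flatness on the summand. This is impossible.
\end{proof}

\section{Homogeneous spaces}
\label{sec:homog}

We can now prove the results stated in the introduction. We write \(H=H^{*}(BK)\).

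\begin{proof}[Proof of Theorem~\ref{thm:ring}]
  (i)\(\Rightarrow\)(ii).
  The manifold~\(G/K\) is closed, connected and orientable, so its cohomology has one-dimensional socle.
  Proposition~\ref{thm:socle} applies.

  (ii)\(\Rightarrow\)(iii).
  Each minimal prime of~\(H^{\mathrm{even}}(BK)\) is the annihilator of an element.
  By Quillen's theorem, a maximal elementary abelian subgroup~\(E\) thus gives a submodule of~\(H\) of Krull dimension~\(\rank E\).
  In a Cohen--Macaulay module all these dimensions agree.

  (iii)\(\Rightarrow\)(iv).
  Assume that \(K\) has \(p\)-torsion, and let \(D\) be a critical subgroup.
  Comparing the subgroup from Lemma~\ref{thm:maximal} with~\(T[p]\), we find \(\codim D=1\).
  By Proposition~\ref{thm:small-codim} we have \(p=3\) and~\(K=PU(3)\times K'\).
  The maximal elementary abelian subgroups of a product are the products of those of the factors.
  Hence \(K'\) satisfies~(iii), and we conclude by induction on the rank.

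  (iv)\(\Rightarrow\)(ii).
  By the Künneth theorem it suffices to consider \(PU(3)\) for~\(p=3\).
  According to Kono--Mimura--Shimada~\cite{KMS},
  \begin{equation}
    H^{*}(BPU(3))=\kk[y_{2},y_{8},y_{12}]\otimes{\textstyle\bigwedge}(y_{3},y_{7})
    \bigm/(y_{2}y_{3},\;y_{2}y_{7},\;y_{2}y_{8}+y_{3}y_{7}),
  \end{equation}
  where the subscripts are the degrees. This algebra has Krull dimension~\(2\) and is free over~\(\kk[y_{12}]\).
  Modulo~\(y_{12}\), the ideal generated by~\(y_{2}^{2}\) is \(y_{2}^{2}\,\kk[y_{2}]\) and is annihilated by~\(y_{8}\).
  The quotient by this ideal is free over~\(\kk[y_{8}]\) with basis \(1\),~\(y_{2}\),~\(y_{3}\),~\(y_{7}\).
  Hence \(y_{12}\),~\(y_{8}+y_{2}^{4}\) is a regular sequence.

  (ii)\(\Rightarrow\)(i).
  Take the representation from Proposition~\ref{thm:dickson}, and let \(r\) be the Krull dimension of~\(H\).
  By Corollary~\ref{thm:ass} there is a power~\(q\) of~\(p\) such that \(z_{i}^{q}\) vanishes in~\(H\) for all~\(i>r\).
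  Then \(z_{1}^{q},\dots,z_{r}^{q}\) is a system of parameters for~\(H\), hence a regular sequence.
  For~\(G=U(qN)\) these are the images of \(r\)~Chern classes, and all other Chern classes map to~\(0\). Therefore
  \begin{equation}
    \label{eq:tor-cm}
    \Tor^{H^{*}(BG)}(\kk,H)=H/(z_{1}^{q},\dots,z_{r}^{q})\otimes{\textstyle\bigwedge}(x_{1},\dots,x_{qN-r})
  \end{equation}
  with generators~\(x_{i}\in\Tor_{1}\) of odd total degree.
  The Eilenberg--Moore spectral sequence is multiplicative, and its differentials vanish on \(\Tor_{0}\) and~\(\Tor_{1}\), so it collapses.
  The first factor in~\eqref{eq:tor-cm} is then a subalgebra of~\(H^{*}(G/K)\).
  Any lifts of the~\(x_{i}\) square to~\(0\) since \(p\) is odd.
  They define an algebra map from~\eqref{eq:tor-cm} to~\(H^{*}(G/K)\),
  which is bijective because it is so on the associated graded algebras.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
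  Take the representation from Proposition~\ref{thm:dickson} and the dg module~\(M\) from Proposition~\ref{thm:cochains}.
  Conditions (i) and~(ii) of Theorem~\ref{thm:selfdual} hold by Proposition~\ref{thm:cochains}\,(i) and Corollary~\ref{thm:ass}.

  By Corollary~\ref{thm:codim-3} there is a critical subgroup~\(D\) of some rank~\(d\le n-3\), where \(n\le N\) is the rank of~\(K\).
  The kernel of~\(A\to H^{*}(BD)\) is~\(\pp_{d}\),
  and by Proposition~\ref{thm:embedded} it is an associated prime of~\(\Ext_{A}^{N-d-2}(H,A)\).
  So condition~(iii) of Theorem~\ref{thm:selfdual} must fail.
  In other words, the inequality~\eqref{eq:inequality} is strict for all large~\(q\).
  The claim now follows from Proposition~\ref{thm:cochains}\,(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Theorem~\ref{thm:known} gives (i)\(\Rightarrow\)(ii), and (ii) implies both (iii) and~(iv).
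  The implications (iii)\(\Rightarrow\)(i) and (iv)\(\Rightarrow\)(i) are contained in Theorems~\ref{thm:ring} and~\ref{thm:additive}, respectively.
\end{proof}

\begin{remark}
  Some condition on~\(G\) is needed in Theorem~\ref{thm:main}\,(iii), as one sees by taking \(G=K\).
\end{remark}

\section{Examples}

\subsection{Projective unitary groups}

Let \(K=PU(p)\), and let \(\zeta\) be a primitive \(p\)-th root of unity.
The class of the diagonal matrix with entries \(1,\zeta,\dots,\zeta^{p-1}\) generates a critical subgroup~\(D\).
Its stabilizer is generated by a \(p\)-cycle, and its codimension is~\(p-2\).
The subgroup from Lemma~\ref{thm:maximal} is the image of the Heisenberg group of order~\(p^{3}\).
It has rank~\(2\), whereas \(T[p]\) has rank~\(p-1\).
These ranks agree only for~\(p=3\), which is the source of the exception in Theorem~\ref{thm:ring}.
For~\(p\ge5\) we obtain homogeneous spaces~\(U(m)/PU(p)\) whose Eilenberg--Moore spectral sequence does not collapse.
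For~\(p=3\) one can take \(PU(6)\) instead.

\subsection{Simple groups}

A compact connected simple group~\(K\) has \(p\)-torsion for an odd prime~\(p\) exactly in the following cases~\cite{Borel61}:
\(p\) divides the order of~\(\pi_{1}(K)\); \(p=3\) and \(K\) is of type \(F_{4}\), \(E_{6}\), \(E_{7}\) or~\(E_{8}\); or \(p=5\) and \(K=E_{8}\).
In all these cases except~\(PU(3)\), Cartan's formula gives the wrong algebra for every embedding of~\(K\) into \(SU(m)\), \(SO(m)\) or~\(Sp(m)\).
This applies for instance to the spaces
\begin{equation}
  SO(26)/F_{4},\qquad SU(27)/E_{6},\qquad Sp(28)/E_{7},\qquad SO(248)/E_{8}
\end{equation}
for~\(p=3\), to the last one also for~\(p=5\),
and to~\(SO(n^{2}-1)/PU(n)\) for~\(n>3\) and any odd prime dividing~\(n\).
In all cases except \(PU(3)\) and~\(F_{4}\),
Theorem~\ref{thm:additive} provides unitary embeddings for which the formula overestimates the sum of the Betti numbers.

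\end{document}
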